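\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^{\mathrm{WP}}_g}
\newcommand{\EE}{\mathbb E^{\mathrm{WP}}_g}

\title{Equidistribution of Closed Geodesics in Homology\\ on Typical Hyperbolic Surfaces of High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the length at which the closed geodesics of a Weil--Petersson typical surface of genus $g$ spread over all $q^{2g}$ homology classes modulo $q$. It is $q^2g$, up to a factor that tends to $1$ as $q\to\infty$; in total variation it is half of this. Beyond this length we obtain an asymptotic formula for every class, in which the only bias comes from the short geodesics. The proof counts the characters whose twisted Laplacian has a small principal eigenvalue. We first show that the theta series of the period lattice is, to exponential order, as small as that of any lattice of covolume one. We then describe the characters of lowest energy by geodesic subsurfaces and count these by Mirzakhani's formula.
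\end{abstract}

\noindent\textbf{Keywords:} Twisted Laplacian, Closed geodesics in homology classes, Theta series, Typical hyperbolic surfaces

\section{Introduction}

Let $X$ be a closed hyperbolic surface of genus $g$ and area $V=4\pi(g-1)$. Let $N(x)$ be the number of oriented primitive closed geodesics of length at most $x$, and let $N(x;\beta)$ count those in a homology class $\beta$. The prime geodesic theorem says that $N(x)\sim e^x/x$. In 1987, Phillips and Sarnak \cite{PS} (see also Katsuda--Sunada \cite{KS}) proved that
\begin{equation}\label{PS}
N(x;\beta)\sim (g-1)^g\,\frac{e^x}{x^{g+1}},\qquad \beta\in H_1(X,\Z),\quad x\to\infty .
\end{equation}
This was refined by Lalley \cite{La}, Babillot--Ledrappier \cite{BL} and Anantharaman \cite{An}. The Chebotarev theorem for closed geodesics \cite{PP} gives equidistribution in $H_1(X,\Z/q)$. The spectral approach to these results rests on the following operator.

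\begin{definition}
For a real harmonic $1$-form $\omega$ on $X$, the twisted Laplacian is
\[
\Delta_{2\pi i\omega}f=e^{2\pi i\int\omega}\,\Delta\big(e^{-2\pi i\int\omega}f\big).
\]
It is unitarily equivalent to $\Delta$ acting on functions $u$ on $\mathbb H$ with $u(\gamma z)=\chi(\gamma)u(z)$, where $\chi(\gamma)=\exp(-2\pi i\int_\gamma\omega)$. We denote the eigenvalues of $-\Delta_{2\pi i\omega}$ by $\lambda_0(\chi)\le\lambda_1(\chi)\le\cdots$.
\end{definition}

Testing on $f=1$ gives
\begin{equation}\label{trivial}
\lambda_0(\chi)\le 4\pi^2\|\omega\|_{L^2}^2/V .
\end{equation}

In all the results above $X$ is fixed, and they do not say how large $x$ has to be in terms of $g$. Motivated by them, Gong \cite{Go} studied twisted Laplacians on typical surfaces of high genus. In this paper we take up the counting problem itself on such surfaces. The difficulty is that there are exponentially many characters, and that we need to know to leading exponential order how many of them have a small $\lambda_0$.

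\subsection{The geometry of random Weil--Petersson surfaces}

Let $\PP$ be the Weil--Petersson probability measure on the moduli space $\mathcal M_g$. An event holds \emph{with high probability} if its probability tends to $1$ as $g\to\infty$. Random variables $F_g$ are \emph{bounded in probability} if $\lim_{M\to\infty}\limsup_g\PP(|F_g|>M)=0$. Let $\mathcal S_L$ be the set of unoriented primitive closed geodesics of length at most $L$; we choose an orientation for each of them. We use three known facts.

\begin{itemize}
\item[(T1)] For $0<r\le1$, let $\mathcal A_g(r)$ be the event that $\sys(X)\ge r$, that the Cheeger constant satisfies $h(X)\ge1/20$, and that $\Vol\{z:\Inj_z<\frac16\log g\}\le g^{-1/4}V$. Then $\liminf_g\PP(\mathcal A_g(r))\ge1-Cr^2$ (Mirzakhani \cite{Mi13}, Monk \cite{Mo}).
\item[(T2)] For fixed $L$, the lengths of the elements of $\mathcal S_L$ converge in law to a Poisson process on $(0,L]$ of intensity $(\cosh\ell-1)\,d\ell/\ell$ (Mirzakhani--Petri \cite{MP}).
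\item[(T3)] For fixed $L$ and $W$, with high probability the elements of $\mathcal S_L$ are simple, have disjoint embedded collars of width $W$ (Monk--Thomas \cite{MT}), and their union does not separate $X$ (Nie--Wu--Xue \cite{NWX}).
\end{itemize}

\subsection{Main results}

Fix an integer $q\ge2$, and let $\zeta=e^{2\pi i/q}$ and $H_q=H_1(X,\Z/q)$. The density of the geodesics of length at most $tg$, relative to the uniform measure on $H_q$, is
\[
D_t(\beta)=q^{2g}\,\frac{N(tg;\beta)}{N(tg)},\qquad\beta\in H_q .
\]
We compare it with an explicit product over the short geodesics. With $\langle\cdot,\cdot\rangle$ the intersection pairing, put
\begin{equation}\label{product}
D_t^L(\beta)=\prod_{\gamma\in\mathcal S_L}P_{\ell(\gamma)}\big(\langle\gamma,\beta\rangle\big),\qquad
P_\ell(n)=\sum_{k\in\Z/q}\exp\Big(-\frac{t\ell}{\pi^2}\sin^2\frac{\pi k}q\Big)\zeta^{kn}.
\end{equation}
Here $P_\ell/q$ is the law of the rate one simple random walk on $\Z/q$ at time $t\ell/2\pi^2$. By Crofton's formula, this time is the mean number of crossings of a curve of length $\ell$ by a geodesic of length $tg$. Finally, let
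\[
t_q=\frac{\pi^2}{\sin^2(\pi/q)}=q^2+O(1).
\]

\begin{theorem}\label{main}
There are constants $T_q\in[t_q,\infty)$ with $T_q/q^2\to1$ as $q\to\infty$ such that the following holds for each fixed $q\ge2$ as $g\to\infty$.
\begin{enumerate}
\item[(i)] If $0<t\le t_q$, then $\max D_t\to\infty$ and $\min D_t\to0$ in probability.
\item[(ii)] If $t>T_q$, then $\max D_t$ and $1/\min D_t$ are bounded in probability. More precisely, for every $\varepsilon>0$ and all sufficiently large $L$,
\[
\liminf_{g\to\infty}\PP\Big(\max_{\beta\in H_q}|D_t(\beta)-D^L_t(\beta)|<\varepsilon\Big)\ge1-\varepsilon .
\]
\item[(iii)] If $t=t(g)\to\infty$, then $\max|D_t-1|\to0$ in probability.
\end{enumerate}
\end{theorem}

Let $d_t=\frac12q^{-2g}\sum_\beta|D_t(\beta)-1|$ be the total variation distance to the uniform measure. For this distance the transition occurs at half the length.

\begin{theorem}\label{tv}
If $0<t\le t_q/2$, then $d_t\to1$ in probability. If $t>T_q/2$, then $1/(1-d_t)$ is bounded in probability, and the approximation in Theorem \ref{main}(ii) holds with the maximum replaced by the root mean square over $H_q$.
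\end{theorem}

According to \eqref{PS}, the zero class in $H_1(X,\Z)$ should contain a proportion about $t^{-g}$ of the geodesics of length at most $tg$. This equals $q^{-2g}$ at $t=q^2$. Thus, for large $q$, equidistribution modulo $q$ begins as early as \eqref{PS} allows. We also show that the exponential order in \eqref{PS} is already correct when $x$ is a large multiple of $g$.

\begin{corollary}\label{integer}
For every $\varepsilon>0$ and every sufficiently large fixed $t$, with high probability
\[
\Big(\frac{1-\varepsilon}t\Big)^g\le\frac{N(tg;0)}{N(tg)}\le\max_{\beta\in H_1(X,\Z)}\frac{N(tg;\beta)}{N(tg)}\le\Big(\frac{1+\varepsilon}t\Big)^g .
\]
\end{corollary}

These results come from the distribution of the principal eigenvalue over the group $\widehat H_q$ of characters with $\chi^q=1$.

\begin{theorem}\label{spectral}
Let $\Sigma(t)=\sum_{\chi\in\widehat H_q}e^{-tg\lambda_0(\chi)}$. Then $\Sigma(t)\to\infty$ in probability if $t\le t_q$, and $\Sigma(t)$ is bounded in probability if $t>T_q$. For every $q$ and every $t>t_q$ there is $c>0$ such that the part of the sum with $\lambda_0(\chi)\le c$ is bounded in probability.
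\end{theorem}

The constant $q^2$ in the upper bound comes from a deterministic statement about Jacobians. Let $\Lambda\cong H^1(X,\Z)$ be the lattice of real harmonic forms with integer periods, with the $L^2$ norm. It has covolume one and is isometric to its dual. Put
\[
\Theta_X(\tau)=\sum_{v\in\Lambda}e^{-\pi\tau\|v\|^2}.
\]

\begin{theorem}\label{theta}
Consider a sequence of closed hyperbolic surfaces with $\sys(X)\ge r>0$ that converges to $\mathbb H$ in the sense of Benjamini--Schramm, that is, $\Vol\{z:\Inj_z<R\}=o(V)$ for each $R$. Then for every $\tau>0$,
\[
\frac1g\log\Theta_X(\tau)\longrightarrow\max(0,-\log\tau).
\]
\end{theorem}

By Poisson summation, the theta series of any lattice of covolume one in $\R^{2g}$ is at least $\max(1,\tau^{-g})$. So the limit in Theorem \ref{theta} is the smallest possible.

\begin{remark}
For a fixed $q$ we locate the transition only in the interval $[t_q,T_q]$; we do not prove that $T_q=t_q$. By the last statement of Theorem \ref{spectral}, a larger threshold for $\Sigma$ could only be caused by eigenvalues bounded away from zero.
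\end{remark}

\subsection{Related works}

Wu and Xue \cite{WX} proved a prime geodesic theorem that is uniform in the genus. Rudnick \cite{Ru} computed the variance of the number of geodesics in homology classes modulo $q$ on random surfaces, and Pirani \cite{Pi} computed moments for classes modulo sublattices of prime index. In both of these works the genus tends to infinity before the length does. Almost all classes in $H_q$ are then empty, so the regime is different from ours.

Gong \cite{Go} considered the non-self-adjoint operators $\Delta_\omega$ with $\omega$ real, which we do not treat. We also do not use the estimate $\|\omega\|_{L^\infty}=o(\|\omega\|_{L^2})$ stated in \cite[Theorem 4.1]{Go}. It cannot hold for all harmonic forms: an orthonormal basis satisfies $\int\sum_i|\omega_i|^2=2g$, so some unit form has supremum norm at least $(4\pi)^{-1/2}$. This is why we have to allow for regions where a principal eigenfunction is far from constant in modulus.

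Buser and Sarnak \cite{BS} showed that $\Lambda$ always contains a nonzero vector of squared length $O(\log g)$, whereas for a random symplectic lattice the minimum is of order $g$. Theorem \ref{theta} shows that, for the surfaces considered there, this difference disappears in the theta series at the exponential scale.

Our proofs draw on several known ideas. Section \ref{sec2} uses the formula of Alvarez-Gaum\'e--Moore--Vafa \cite{AMV} for the Dirac determinant, Fay's identity \cite{Fay1}, and Onsager's electrostatic inequality \cite{On}, in the way the last is used for sine-Gordon moments (see \cite{JSW}). The heat kernel treatment of determinants in large genus is close to that of Naud \cite{Na}; see also \cite{JSS}. The good and bad balls of Section \ref{sec3} are familiar from Ginzburg--Landau theory \cite{BBH}. The bands of Section \ref{sec4} are a form of the spine of Bowditch--Epstein \cite{BE} and of Kahn's weighted arc diagrams \cite{Ka}, and the volume estimate there follows \cite{Mi13,NWX}.

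\subsection*{Organization of the paper}

Theorem \ref{theta} is proved in Section \ref{sec2}. Section \ref{sec3} uses the theta series to count the characters whose principal eigenvalue is not too small. Section \ref{sec4} counts the remaining characters. In Section \ref{sec5} we combine the two counts with the trace formula and prove the other main results.

\subsection*{Notation}

The letters $C,c$ denote positive absolute constants that may change from line to line, and subscripts show dependence on parameters. In the text on surfaces with $h(X)\ge1/20$ we use Cheeger's inequality $\lambda_1(X)\ge1/1600$ without comment. The torus of unitary characters, with its Haar probability measure, is denoted by $J$. We write $\mathbb U_q$ for the $q$-th roots of unity and $e(S)$ for minus the Euler characteristic of a surface $S$.

\section{The theta series of the period lattice}\label{sec2}

In this section we prove Theorem \ref{theta}; we may assume $r\le1$. Since $\Theta_X\ge1$ is decreasing and $\Theta_X(1/\tau)=\tau^g\Theta_X(\tau)$, it is enough to show that
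\begin{equation}\label{thetaone}
\log\Theta_X(1)=o(g).
\end{equation}

\subsection{Reduction to the Dirac determinant}

Fix a spin structure. Let $\mathcal D_\chi$ be the Dirac operator twisted by $\chi\in J$, acting from positive to negative spinors. Let $\mu_1(\chi)\le\mu_2(\chi)\le\cdots$ be its singular values, and let $Z(\chi)$ be the zeta regularized determinant of $\mathcal D_\chi^*\mathcal D_\chi$. Let $\Omega=\Omega_1+i\Omega_2$ be a period matrix of $X$, let $(a,b)\in\R^{2g}/\Z^{2g}$ be the characteristic of the twisted spin bundle, and put $\vartheta(\chi)=|\theta[a,b](0,\Omega)|$. By \cite{AMV,Fay2},
\begin{equation}\label{bos}
Z(\chi)=C_X\,\vartheta(\chi)^2,
\end{equation}
where $C_X>0$ does not depend on $\chi$. Write $\vartheta^2$ as a double series and apply Poisson summation to one of the two indices. This gives
\[
\vartheta^2=(\det2\Omega_2)^{-1/2}\sum_{m,n\in\Z^g}(-1)^{m\cdot n}e^{-\frac\pi2Q(m,n)}e^{2\pi i(n\cdot a+m\cdot b)},
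\]
where $Q(m,n)=m^t\Omega_2m+(n-\Omega_1m)^t\Omega_2^{-1}(n-\Omega_1m)$ is the squared norm of the harmonic form with periods $(m,n)$. By Parseval's identity and \eqref{bos},
\begin{equation}\label{moment}
\Theta_X(1)=\frac{\int_JZ^2}{(\int_JZ)^2}\le\frac{\max_JZ}{\int_JZ}.
\end{equation}

We record two standard estimates. By the Lichnerowicz formula and Kato's inequality, the spinor heat kernels on $\mathbb H$ at time $s$ are at most $e^{s/2}$ times the scalar one, which is at most $Cs^{-1}e^{-d^2/8s}$ \cite[Lemma 7.4.26]{Bu}. Also, a ball of radius $R$ in $\mathbb H$ contains at most $C_re^R$ points of an orbit of $\pi_1(X)$. It follows first that orthonormal eigenspinors $\phi_j$ of either chirality satisfy
\begin{equation}\label{localweyl}
\sum_{\mu_j\le1}|\phi_j(z)|^2\le C_r .
\end{equation}
Second, the trace formula \cite{BoS} reads
\begin{equation}\label{heat}
\sum_je^{-s\mu_j^2}=V\kappa(s)+\mathcal G_\chi(s),\qquad\kappa(s)=\frac1{4\pi}\int_\R e^{-s\xi^2}\xi\coth(\pi\xi)\,d\xi,
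\end{equation}
where $\mathcal G_\chi$ is the integral over $X$ of the contribution of the nontrivial deck transformations. For each fixed $T$,
\begin{equation}\label{geom}
\sup_{\chi\in J}\Big(|\mathcal G_\chi(T)|+\int_0^T|\mathcal G_\chi(s)|\frac{ds}s\Big)=o(g).
\end{equation}
Indeed, the contribution of a point $z$ is at most $C_{r,T}$, and it tends to zero as $\Inj_z\to\infty$.

\subsection{Estimate of the small singular values}

\begin{lemma}\label{small}
For $1\le k\le V$,
\[
\int_JZ(\chi)\,\mathbf 1_{\{\mu_k\le1\}}\prod_{j\le k}\mu_j(\chi)^{-2}\,d\chi\le\Big(\frac{C_rV}k\Big)^{4k}\int_JZ .
\]
\end{lemma}

\begin{proof}
We may ignore the null set where $\vartheta=0$. Let $S_\chi$ be the kernel of $\mathcal D_\chi^{-1}$, which is a constant multiple of the Szeg\H o kernel. Let $\phi_j,\psi_j$ be orthonormal spinors with $\mathcal D_\chi\phi_j=\mu_j\psi_j$. By Andr\'eief's identity,
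\[
\prod_{j\le k}\mu_j^{-1}=\frac1{(k!)^2}\int_{X^{2k}}\det\big[\overline{\phi_i(x_j)}\big]\det\big[S_\chi(x_i,y_j)\big]\det\big[\psi_i(y_j)\big]\,dx\,dy .
\]
If $\mu_k\le1$, then Hadamard's inequality and \eqref{localweyl} give
\begin{equation}\label{andr}
\prod_{j\le k}\mu_j^{-1}\le\frac{C_r^k}{k^{2k}}\int_{X^{2k}}\big|\det S_\chi(x_i,y_j)\big|\,dx\,dy .
\end{equation}
Write $z=(z_1,\dots,z_{2k})=(x,y)$, with $\epsilon_a=1$ for $a\le k$ and $\epsilon_a=-1$ for $a>k$. Taking absolute values in Fay's identity \cite[Corollary 2.19]{Fay1}, we obtain
\begin{equation}\label{fay}
\big|\det S_\chi(x_i,y_j)\big|=C^k\,\frac{\vartheta(\chi\chi_z)}{\vartheta(\chi)}\,w(z),\qquad w(z)=\prod_{a<b}\|\mathcal E\|(z_a,z_b)^{\epsilon_a\epsilon_b}.
\end{equation}
Here $\chi_z\in J$ depends only on $z$. Moreover $\|\mathcal E\|(x,y)=|\mathcal E(x,y)|e^{-\pi\xi^t\Omega_2^{-1}\xi}$, where $\xi$ is the imaginary part of the Abel map of $x-y$ and $\mathcal E$ is the prime form. We measure $\mathcal E$ in the hyperbolic metric, so that $\|\mathcal E\|\sim d(x,y)$ near the diagonal.

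Multiply \eqref{andr} by $\vartheta(\chi)$ and take the $L^2(J)$ norm. By Minkowski's inequality and the translation invariance of Haar measure, the lemma follows once we show that
\begin{equation}\label{coulomb}
\int_{X^{2k}}w\le(C_rV)^{2k}.
\end{equation}

Let $G$ be the Green function of $X$, and let $R(x)=\lim_{y\to x}\big(G(x,y)+\frac1{2\pi}\log d(x,y)\big)$. The function $-\frac1{2\pi}\log\|\mathcal E\|-G$ is symmetric, and its Laplacian in $x$ does not depend on $y$. It is therefore of the form $f(x)+f(y)$, and its values on the diagonal show that $f=-R/2$. Since $\sum\epsilon_a=0$, we get
\[
\log w=-2\pi\sum_{a<b}\epsilon_a\epsilon_bG(z_a,z_b)-\pi\sum_aR(z_a).
\]
Let $r_0=r/4$ and $r_a=\min(r_0,\min_{b\ne a}d(z_a,z_b))$. Let $\nu_a$ be the uniform probability measure on the circle of radius $r_a/2$ about $z_a$. Away from the diagonal $\Delta G=1/V$, so the mean value property gives
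\begin{align*}
\iint G\,d\nu_a\,d\nu_b&=G(z_a,z_b)+m_a+m_b\qquad(a\ne b),\\
\iint G\,d\nu_a\,d\nu_a&=R(z_a)+\tfrac1{2\pi}\log\tfrac1{r_a}+O(1)+2m_a,
\end{align*}
where $m_a$ depends only on $r_a$ and $V$. The energy of $\sum\epsilon_a\nu_a$ is nonnegative, and the terms $m_a$ cancel in it. Hence $w\le\prod_a(C/r_a)^{1/2}$.

Put $r_a'=\min(r_0,\min_{b<a}d(z_a,z_b))$. We claim that for every $s>0$,
\[
\#\{a:r_a\le s\}\le2\,\#\{a:r'_a\le2s\}.
\]
This is clear if $2s\ge r_0$. Otherwise, an index $a$ with $r_a\le s$ and $r_a'>2s$ has a partner $b>a$ with $d(z_a,z_b)\le s$, and then $r'_b\le s$. Two such indices cannot have the same partner, because the later one would have $r'_a\le2s$. This proves the claim. Integrating it against $ds/s$ on $(0,r_0)$ gives $w\le C_r^k\prod_a(r_a')^{-1}$. Finally, $\int_X(r'_a)^{-1}dz_a\le V/r_0+Ca\le C_rV$. We integrate over $z_{2k},\dots,z_1$ in this order and obtain \eqref{coulomb}.
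\end{proof}

\subsection{Proof of Theorem \ref{theta}}

Fix a large $T$, and let $I(y)=\int_y^\infty e^{-s}\,ds/s$. Splitting the Mellin transform of \eqref{heat} at $T$ and using \eqref{geom}, we have, uniformly in $\chi$,
\[
\log Z(\chi)=c_TV+o(g)-\sum_jI(T\mu_j^2),
\]
where $c_T\in\R$ depends only on $T$. In particular $\log\max Z\le c_TV+o(g)$.

Since $\kappa(T)\le CT^{-1/2}$, we have $\sum_je^{-T\mu_j^2}\le CVT^{-1/2}$ for large $g$. So the number $k(\chi)$ of $j$ with $T\mu_j^2\le1$ is at most $k_0=CVT^{-1/2}$. Using $I(y)\le\log^+(1/y)+e^{-y}$, we find for almost every $\chi$ that
\[
\log\Big(Z(\chi)\prod_{j\le k(\chi)}\mu_j^{-2}\Big)\ge c_TV-o(g)-CVT^{-1/2}.
\]
We integrate the exponential of this inequality over $J$, and apply Lemma \ref{small} to each possible value of $k(\chi)$. This gives
\[
\max_JZ\le e^{CVT^{-1/2}+o(g)}\,(k_0+1)\Big(\frac{C_rV}{k_0}\Big)^{4k_0}\int_JZ .
\]
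By \eqref{moment}, $\limsup g^{-1}\log\Theta_X(1)\le C_rT^{-1/2}\log T$. Letting $T\to\infty$ proves \eqref{thetaone}.\qed

\section{Counting characters by the theta series}\label{sec3}

If \eqref{trivial} were close to an equality, the characters in $\widehat H_q$ with $V\lambda_0\le E$ would correspond to the points of $\Lambda$ in a ball of radius $q\sqrt E/2\pi$. We show that they correspond to points in a controlled number of balls of almost this radius. Poisson summation shows that $\sum_ve^{-\pi\|v-v_0\|^2}\le\Theta_X(1)$ for any centre $v_0$, so that
\begin{equation}\label{ball}
\#\{v\in\Lambda:\|v-v_0\|\le R\}\le e^{\pi R^2}\Theta_X(1).
\end{equation}

\begin{theorem}\label{dense}
Let $h(X)\ge1/20$, $\sys(X)\ge r$ with $r\le1$, $q\ge3$ and $0<\eta<1$. If $r^{-2}\Vol\{z:\Inj_z<2\}\le E\le V/2$, then
\[
\#\{\chi\in\widehat H_q:V\lambda_0(\chi)\le E\}\le\Theta_X(1)\exp\Big((1+\eta)\frac{q^2E}{4\pi}+C_\eta E\log\frac VE\Big).
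\]
The constant $C_\eta$ does not depend on $q$ or $r$.
\end{theorem}

\subsection{Good and bad balls}

Let $r(z)=\min(1,\Inj_z)/100$. Choose a maximal family of disjoint balls $B(z_i,r_i/3)$ with $r_i=r(z_i)$. The balls $B_i=B(z_i,r_i)$ cover $X$, and their intersections are convex. Balls that meet have comparable radii, and the doubled balls $2B_i$ are embedded and have bounded overlap. There is a subordinate partition of unity $p_i$ with $|dp_i|\le C/r_i$. At most $CE$ of the balls have $r_i<1/100$, and there are at most $CV$ balls in all.

Let $\chi$ be one of the characters to be counted, and let $u$ be a principal eigenfunction with $\int_X|u|^2=V$. Then $\int_X|du|^2\le E$, and the Poincar\'e inequality for $|u|$ gives $\int_X(|u|-1)^2\le CE$. Fix a small $\eta_1$, depending on $\eta$. Call $i$ \emph{good} if
\[
r_i=\frac1{100}\qquad\text{and}\qquad\int_{2B_i}\big(|du|^2+(|u|-1)^2\big)\le\eta_1^2,
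\]
and \emph{bad} otherwise. The number $M$ of bad indices is at most $C_\eta E$. Locally $du$ is an eigenform of the Hodge Laplacian with eigenvalue at most $1$. By elliptic regularity, on a good ball $B_i$ we have $|du|\le C\eta_1$ and $\big||u|-1\big|\le C\eta_1$.

The branches of $u$ over a ball differ by elements of $\mathbb U_q$. For good $i$, choose a branch $u_i=|u|e^{i\phi_i}$ with $|\phi_i|\le\pi/q+C\eta_1$ on $B_i$. For bad $i$, choose any branch $u_i$ and put $\phi_i=0$. On $B_i\cap B_j$ we have $u_j=\zeta^{k_{ij}}u_i$, with integers $k_{ij}=-k_{ji}$ and $|k_{ij}|\le q/2$. If $i$ and $j$ are both good, then
\begin{equation}\label{phase}
\phi_j-\phi_i=2\pi k_{ij}/q,
\end{equation}
because the two sides agree modulo $2\pi$ and $|\phi_j-\phi_i|<\pi$.

The \v Cech coboundary of $k$ has the form $\delta k=qD$. Here $D$ is a $2$-cocycle with values in $\{0,\pm1\}$, and by \eqref{phase} it vanishes on triples of good indices. Since $H^2(X,\Z)$ has no torsion, $D=\delta k^D$ for some integer cochain $k^D$. We fix one choice of $k^D$ for each $D$. Then $k-qk^D$ is an integer cocycle, and its class modulo $q$ determines $\chi$.

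\subsection{Proof of Theorem \ref{dense}}

For a $1$-cochain $k$, let $\mathcal W(k)=\sum_{i,j}k_{ij}\,p_i\,dp_j$. If $k$ is a cocycle, this form is closed and represents its class. Let $\Pi$ be the orthogonal projection onto harmonic forms. Then
\[
v=\Pi\mathcal W(k)-q\,\Pi\mathcal W(k^D)
\]
belongs to $\Lambda$ and determines $\chi$. Consider the form
\[
\alpha=d\Big(\sum_jp_j\phi_j\Big)-\frac{2\pi}q\mathcal W(k),\qquad\Pi\alpha=-\frac{2\pi}q\,v-2\pi\,\Pi\mathcal W(k^D).
\]
Outside the bad balls, \eqref{phase} gives $\sum_j\phi_j\,dp_j=\frac{2\pi}q\mathcal W(k)$, and so $\alpha=d\arg u$ there. On a bad ball $B_i$ we have $|\alpha|\le C/r_i$. Hence
\[
\alpha=\alpha_0+\sum_{i\text{ bad}}\alpha_i,\qquad\|\alpha_0\|^2\le(1+C\eta_1)E,\qquad\operatorname{supp}\alpha_i\subset B_i,\qquad\|\alpha_i\|\le C .
\]

We now replace the $\alpha_i$ by elements of fixed finite sets. Let $\eta_2>0$. By truncating Taylor series in a conformal coordinate on $2B_i$, we find a space $F_i$ of forms on $B_i$, of dimension at most $C_{\eta_2}$, such that every harmonic form $\xi$ satisfies $\dist_{L^2(B_i)}(\xi,F_i)\le\eta_2\|\xi\|_{L^2(2B_i)}$. Fix an $\eta_2$-net of at most $C_{\eta_2}$ points in the ball of radius $C$ in $F_i$. Let $\sigma_i$ be a point of this net within $\eta_2$ of the orthogonal projection of $\alpha_i$ onto $F_i$, extended by zero. Then
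\[
|(\alpha_i-\sigma_i,\xi)_{L^2}|\le C\eta_2\|\xi\|_{L^2(2B_i)}
\]
for every harmonic $\xi$. By bounded overlap, $\|\Pi\sum_i(\alpha_i-\sigma_i)\|\le C\eta_2\sqrt M$. Choosing first $\eta_1$ and then $\eta_2$ small, we obtain
\[
\Big\|\frac{2\pi}q\,v+2\pi\,\Pi\mathcal W(k^D)+\Pi\sum_{i\text{ bad}}\sigma_i\Big\|^2\le(1+\eta)E .
\]

Thus $v$ lies in a ball of squared radius $(1+\eta)q^2E/4\pi^2$, whose centre is determined by the bad set, by $D$ and by the $\sigma_i$. The number of possible centres is at most
\[
\sum_{M\le C_\eta E}\binom{\lfloor CV\rfloor}{M}C_\eta^M\le\exp\Big(C_\eta E\log\frac VE\Big).
\]
The theorem now follows from \eqref{ball}.\qed

\section{The characters of lowest energy}\label{sec4}

Theorem \ref{dense} loses too much when $E/V$ is very small. In that range we obtain the exact constant $t_q$, for every $q$, by a geometric argument.

\begin{theorem}\label{dilute}
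For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for each fixed $q\ge2$ and $t\ge(1+\varepsilon)t_q$, the sum of $e^{-tg\lambda_0(\chi)}$ over the $\chi\in\widehat H_q$ with $\lambda_0(\chi)\le c_\varepsilon q^{-4}$ is bounded in probability.
\end{theorem}

For $k\in(\Z/q)^{\mathcal S_L}$, put
\[
\chi_k(\beta)=\prod_{\gamma\in\mathcal S_L}\zeta^{k_\gamma\langle\gamma,\beta\rangle},\qquad
\mathrm w(k)=\frac1{\pi^2}\sum_{\gamma\in\mathcal S_L}\ell(\gamma)\sin^2\frac{\pi k_\gamma}q .
\]
Let $\mathcal X_L$ be the group of all the $\chi_k$. By (T3), with high probability the map $k\mapsto\chi_k$ is injective.

\begin{theorem}\label{bottom}
Fix $q$ and $L$. With high probability, every $\chi\in\widehat H_q\setminus\mathcal X_L$ satisfies $g\lambda_0(\chi)\ge L/(2t_q)$. Moreover, $\max_k|g\lambda_0(\chi_k)-\mathrm w(k)|\to0$ in probability.
\end{theorem}

An \emph{admissible pair} $(Y,\mathcal C)$ consists of a compact subsurface $Y$ with geodesic boundary and a set $\mathcal C$ of disjoint simple closed geodesics in $X\setminus Y$, such that the complement of $Y\cup\mathcal C$ is nonempty and connected. The surface $Y$ may be disconnected, and either part may be empty. We put
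\[
\mathcal L(Y,\mathcal C)=\tfrac12\ell(\partial Y)+\ell(\mathcal C).
\]
Suppose that a compact subsurface $S$ has noncontractible boundary curves, and that its complement is connected and has negative Euler characteristic. Then two boundary curves of $S$ are isotopic only if they bound an annular component of $S$. So $S$ can be \emph{straightened} to an admissible pair with $e(Y)=e(S)$ and $\mathcal L\le\frac12\ell(\partial S)$; the annular components become the elements of $\mathcal C$.

\subsection{The expected number of admissible pairs}

\begin{lemma}\label{WP}
For $\tau>1$, $B\ge1$ and $0\le m\le g/2$, we have (with $0^0=1$)
\[
\EE\sum_{(Y,\mathcal C):\ e(Y)=m}B^{|\mathcal C|}e^{-\tau\mathcal L(Y,\mathcal C)}\le C_{\tau,B}\Big(\frac{C_\tau m}g\Big)^m .
\]
\end{lemma}

\begin{proof}
We may assume $\tau\le2$. Let $\mathsf V_{h,n}(\ell)$ be the Weil--Petersson volume polynomials and $\mathsf V_{h,n}=\mathsf V_{h,n}(0)$. By \cite[Theorem 1.2 and Lemma 3.2]{Mi13},
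\[
\mathsf V_{h,n}(\ell)\le e^{\sum\ell_i/2}\,\mathsf V_{h,n},\qquad\mathsf V_{h-1,n+4}\le\mathsf V_{h,n+2},
\]
and for each fixed $n$ we have $\mathsf V_{h,n+1}\asymp h\mathsf V_{h,n}$ and $\mathsf V_{h-1,n+2}\asymp\mathsf V_{h,n}$ as $h\to\infty$. Let $\mathsf W_M$ be the volume $\mathsf V_{h,n}$ with $n\in\{2,3\}$ and $2h-2+n=M$. It follows that
\[
\mathsf V_{h,n}\le C\,\mathsf W_{2h-2+n},\qquad\mathsf W_M\le C^MM!,\qquad\mathsf W_{2g-2-m}\le C(C/g)^m\,\mathsf V_{g,0}.
\]
The polynomial $\mathsf V_{h,n}(\ell)$ has nonnegative coefficients and degree at most $3M$, where $M=2h-2+n$. Hence, with $\epsilon=(\tau-1)/2$,
\begin{equation}\label{poly}
\mathsf V_{h,n}(\ell)\le\epsilon^{-3M}\mathsf V_{h,n}(\epsilon\ell)\le C_\tau^MM!\,e^{\epsilon\sum\ell_i/2}.
\end{equation}

Since the complement is connected, the topological type of $(Y,\mathcal C)$ is determined by $k=|\mathcal C|$ and by the signatures of the components of $Y$. For given $m$ there are at most $C^m$ lists of signatures, and $\partial Y$ has at most $3m$ components. Apply Mirzakhani's integration formula \cite{Mi07} to each type. Use \eqref{poly} for the components of $Y$, and the exponential bound for the complement. Each curve of $\partial Y$ then contributes the integral $\int_0^\infty\ell e^{-\epsilon\ell/2}d\ell$, and each curve of $\mathcal C$ contributes $\int_0^\infty\ell e^{-2\epsilon\ell}d\ell$. The curves of $\mathcal C$ are unordered, which gives a factor $1/k!$. The expectation is therefore at most
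\[
C\,C_\tau^m\,m!\,g^{-m}\sum_{k\ge0}\frac{(C_\tau B)^k}{k!}.\qedhere
\]
\end{proof}

For any $A>0$, the sum of $(Am/g)^m$ over $1\le m\le g/2A$ is $O(A/g)$. Taking $\tau=2$ and using Markov's inequality, we obtain the following consequence. For every $A$ there is $c_A>0$ such that, with high probability, every admissible pair satisfies
\begin{equation}\label{sparse}
e(Y)\le c_Ag\quad\Longrightarrow\quad\ell(\partial Y)\ge A\,e(Y).
\end{equation}

\subsection{From eigenfunctions to admissible pairs}

\begin{lemma}\label{walls}
Let $h(X)\ge1/20$ and $0<\eta\le1/20$. Let $\chi\in\widehat H_q$, $E=V\lambda_0(\chi)$ and $n=q^2E$. If $n\le c_\eta V$, then there are admissible pairs $(Y_0,\mathcal C_0)$ and $(Y,\mathcal C)$ with the following properties. The constants do not depend on $q$.
\begin{enumerate}
\item[(a)] $\ell(\partial Y_0)\le C_\eta n$ and $e(Y)\le e(Y_0)\le C_\eta n$.
\item[(b)] $\chi$ is Poincar\'e dual to a class in the image of $H_1(Y\cup\mathcal C,\Z/q)$.
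\item[(c)] $\mathcal L(Y,\mathcal C)\le(1-2\eta)^{-2}\,t_qE/4\pi+14\,e(Y_0)$.
\item[(d)] If $Y_0$ is empty, then $\chi=\prod_{\gamma\in\mathcal C_0}\zeta^{k_\gamma\langle\gamma,\cdot\rangle}$ for some $k_\gamma\in\Z/q$ with
\[
\frac E{4\pi}\ge\frac{(1-2\eta)^2}{\pi^2}\sum_{\gamma\in\mathcal C_0}\ell(\gamma)\sin^2\frac{\pi k_\gamma}q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a principal eigenfunction with $\int_X|u|^2=V$, so that $\int_X|du|^2=E$.

\smallskip
\emph{Step 1: $u$ is close to a root of unity on most of $X$.}
Define $F(\rho e^{i\phi})=(\rho,\rho e^{iq\phi}/q)\in\R\times\mathbb C$. This map is $\mathbb U_q$-invariant and $\sqrt2$-Lipschitz. It also satisfies $\dist(z,\mathbb U_qz')\le\frac\pi2|F(z)-F(z')|$. To see this, take the arguments of $z$ and $z'$ within $\pi/q$ of each other and use $\sin s\ge2s/\pi$ on $[0,\pi/2]$.

The function $F(u)$ is single valued on $X$. By the Poincar\'e inequality there is a point $y$ with $\int_X|F(u)-F(u(y))|^2\le CE$. Multiplying $u$ by a constant of modulus one, we may assume $u(y)=a\ge0$. Then $\psi=\dist(u,a\mathbb U_q)$ satisfies
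\[
\int_X\psi^2\le CE,\qquad|d\psi|\le|du|.
\]
Since $\big||u|-a\big|\le\psi$, we have $|a-1|\le C\sqrt{E/V}\le\eta$.

The set $\{\psi\ge\eta/q\}$ has area at most $C_\eta n$. By the coarea formula and Sard's theorem, there is a regular value $\delta\in[\eta/q,2\eta/q]$ such that $\{\psi=\delta\}$ has length at most $C_\eta n$. By the bound on the Cheeger constant, one component of $\{\psi<\delta\}$ has area at least $V-C_\eta n$. On this component, the element of $\mathbb U_q$ nearest to $u$ defines a locally constant $\chi$-equivariant function $s$. We call such a function a \emph{flat section}.

Let $U$ be the union of this component and those components of its complement that are discs. The section $s$ extends to $U$. Put $S=X\setminus U$. Then
\[
\Vol(S)+\ell(\partial S)\le C_\eta n,\qquad|u-as|=\delta\ \text{ on }\partial S .
\]
Every boundary curve of $S$ is noncontractible. Indeed, a hyperbolic disc has area less than its perimeter, so a disc bounded by such a curve cannot contain $U$. It would then be a component of $S$, which we have excluded.

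We also have $\Vol(U)\le\ell(\partial U)+2\pi e(U)$. To prove this, lift $U$ to the cover of $X$ with fundamental group $\pi_1(U)$. The convex core of this cover has area $2\pi e(U)$. If $\varrho$ is the distance to the core, the vector field $\tanh\varrho\,\nabla\varrho$ has length at most $1$, vanishes on the core, and has divergence $1$ outside it. The divergence theorem gives the inequality. Since $e(U)+e(S)=V/2\pi$, it follows that $e(S)\le C_\eta n$. Let $(Y_0,\mathcal C_0)$ be the straightening of $S$.

\smallskip
\emph{Step 2: the energy in a band.}
Give the interior of each component of $S$ its own complete hyperbolic metric. By the Schwarz lemma, lengths in this metric are at least as large as lengths in $X$. All the ends are funnels. Let $K$ be the union of the convex cores; its area is $2\pi e(S)$.

In the non-annular components, the cut locus of $\partial K$ in $K$ is a geodesic graph with at most $3e(S)$ edges, and $K$ retracts onto it \cite{BE}. From each interior point of an edge $f$ there are two shortest segments to $\partial K$. Continued through the funnels, they form a \emph{crossing arc} that tends to $\partial S$ at both ends. These arcs sweep out a \emph{band}, and different bands are disjoint. A band consists of two halves that are mirror images in $f$. In Fermi coordinates $(\sigma,\varrho)$ along $\partial K$, each half is
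\[
\{0<\sigma<b_f,\ -\infty<\varrho<\varrho_f(\sigma)\}.
\]
Computing the area of $K$ gives
\begin{equation}\label{area}
\sum_f\int_0^{b_f}\sinh\varrho_f\,d\sigma=\pi e(S).
\end{equation}
We treat an annular component as a single band with $\varrho_f=0$, where $b_f$ is the length of its core.

The values of $s$ at the two ends of a lifted crossing arc differ by a factor $\zeta^{k_f}$ that depends only on the band. If $k_f\neq0$, then $|1-\zeta^{k_f}|\ge4/q$. So the variation of $u$ along the arc is at least
\[
a|1-\zeta^{k_f}|-2\delta\ge(1-2\eta)|1-\zeta^{k_f}|.
\]
With $y=\arctan\sinh\varrho$, the coordinates $(\sigma,y)$ are conformal. In them a crossing arc has length $\pi+2\arctan\sinh\varrho_f(\sigma)\le\pi+2\sinh\varrho_f(\sigma)$. By the Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral,
\begin{equation}\label{band}
\int_{\text{band}}|du|^2\ge\frac{(1-2\eta)^2|1-\zeta^{k_f}|^2}\pi\int_0^{b_f}\frac{d\sigma}{1+\frac2\pi\sinh\varrho_f}.
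\end{equation}
If $Y_0$ is empty, all the bands are annuli, and summing \eqref{band} gives (d). In general we use $1/(1+s)\ge1-s$ and \eqref{area} to obtain
\begin{equation}\label{bases}
\sum_{k_f\ne0}b_f\le\frac{\pi E}{4(1-2\eta)^2\sin^2(\pi/q)}+2e(S)=(1-2\eta)^{-2}\,\frac{t_qE}{4\pi}+2e(S).
\end{equation}

\smallskip
\emph{Step 3: removing the bands without a jump.}
Delete from $K$ the cores of the annuli with $k_f=0$, and thicken the cores of the other annuli by an arbitrarily small amount. For each remaining band with $k_f=0$, the set $\{\sigma:\varrho_f(\sigma)<1\}$ is an interval, since $f$ is a geodesic. If it is not empty, choose a compact subinterval of it that omits length at most $1$, and delete from $K$ the part of the band over the interior of this subinterval. Finally, discard all components that are discs. Call the resulting subsurface $S'$.

The section $s$ extends over the funnels, over the deleted pieces because they have no jump, and over the discs. So $\chi$ is trivial on $X\setminus S'$, and this set is connected. Up to homotopy, $S'$ is obtained from $S$ by deleting edges of a graph and discarding components. Hence its boundary curves are noncontractible and $e(S')\le e(S)$.

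In the bands with $k_f=0$, the parameters $\sigma$ that remain have total measure at most $(\pi/\sinh1+3)\,e(S)\le6e(S)$, by \eqref{area}. There are at most $6e(S)$ new boundary arcs, each of length at most $2$. Therefore, up to the arbitrarily small error from the thickening,
\[
\ell(\partial S')\le2\sum_{k_f\ne0}b_f+24\,e(S).
\]
Let $(Y,\mathcal C)$ be the straightening of $S'$. Then (a) holds, (b) follows from Poincar\'e--Lefschetz duality, and (c) follows from \eqref{bases}.
\end{proof}

\subsection{Proof of Theorems \ref{dilute} and \ref{bottom}}

We start with Theorem \ref{dilute}. Choose $\eta\le1/20$ such that $\tau=(1+\varepsilon)/(1+7\eta)>1$. Take $A=56\pi C_\eta/\eta$ in \eqref{sparse}, with $C_\eta$ as in Lemma \ref{walls}(a), and work on the event where \eqref{sparse} holds and $h(X)\ge1/20$. Let $\lambda_0(\chi)\le c_\varepsilon q^{-4}$. If $c_\varepsilon$ is small, Lemma \ref{walls} applies and gives $e(Y_0)\le C_\eta c_\varepsilon q^{-2}V\le c_Ag$. By \eqref{sparse} and $q^2\le t_q$,
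\[
14\,e(Y_0)\le14\,C_\eta n/A\le\eta\,t_qE/4\pi .
\]
Since $E/4\pi\le g\lambda_0(\chi)$, part (c) gives $\mathcal L(Y,\mathcal C)\le(1+7\eta)\,t_q\,g\lambda_0(\chi)$.

The first Betti number of $Y$ is at most $2e(Y)$. By (b), at most $q^{2e(Y)+|\mathcal C|}$ characters lead to a given pair. The sum in the theorem is thus at most
\[
\sum_{(Y,\mathcal C):\ e(Y)\le C_\eta c_\varepsilon q^{-2}V}q^{2e(Y)+|\mathcal C|}\,e^{-\tau\mathcal L(Y,\mathcal C)}.
\]
If $c_\varepsilon$ is small enough, Lemma \ref{WP} bounds the expectation of this by $C_{\tau,q}\sum_m2^{-m}$. This proves Theorem \ref{dilute}.

We turn to Theorem \ref{bottom}. Fix $K>0$ and $\eta\le1/20$. If $g\lambda_0(\chi)\le K$, then $n\le4\pi q^2K$. Applying \eqref{sparse} with $A>4\pi q^2KC_\eta$, we see that with high probability $Y_0$ is empty for all such $\chi$. By Lemma \ref{walls}(d), $\chi=\chi_{k'}$ for some $k'$ supported on $\mathcal S_{2t_qK}$, and
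\begin{equation}\label{lower}
g\lambda_0(\chi)\ge(1-2\eta)^2\,\mathrm w(k').
\end{equation}
The choice $K=L/(2t_q)$ proves the first assertion.

For the second, use the collars of width $W$ given by (T3). In the coordinates $(\sigma,y)$ they are the cylinders $|y|<y_W=\arctan\sinh W$. Take the test function for $\chi_k$ that equals a flat section of modulus one outside the collars and is affine in $y$ inside them. Its energy is $\sum_\gamma|1-\zeta^{k_\gamma}|^2\ell(\gamma)/(2y_W)$, and its squared norm is at least $V$ minus the area of the collars. By (T2), and since $y_W\to\pi/2$ as $W\to\infty$, we get $g\lambda_0(\chi_k)\le\mathrm w(k)+o(1)$ in probability, uniformly in $k$.

In particular $\max_kg\lambda_0(\chi_k)$ is bounded in probability, so \eqref{lower} applies for large $K$. By (T3) for the length $\max(L,2t_qK)$, we have $k'=k$. Letting $\eta\to0$ completes the proof.\qed

\section{Proof of the main theorems}\label{sec5}

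By (T1), it is enough to prove statements in probability on $\mathcal A_g(r)$ for each fixed $r$. Theorem \ref{theta} applies to every sequence of surfaces in these events, so $\log\Theta_X(1)=o(g)$ uniformly on $\mathcal A_g(r)$. By (T2), for fixed $\tau>0$ the sum
\begin{equation}\label{poisson}
\sum_{\gamma\in\mathcal S_L}e^{-\tau\ell(\gamma)}
\end{equation}
converges in law as $g\to\infty$. As $L\to\infty$, its limit stays finite almost surely if $\tau>1$, and tends to infinity almost surely if $\tau\le1$.

\subsection{A uniform twisted prime geodesic theorem}

Let $N_\chi(x)$ be the sum of $\chi(\gamma)$ over the geodesics counted by $N(x)$. Put $c_1=10^{-5}$.

\begin{lemma}\label{pgt}
Let $X\in\mathcal A_g(r)$ with $g$ large, and let $x\ge\sqrt g$. For every $\chi\in J$,
\[
\frac{N_\chi(x)}{N(x)}=\mathbf 1_{\{\lambda_0(\chi)<c_1\}}\,\frac{e^{-(1-s)x}}{s}\big(1+O(1/x)\big)+O_r\big(gxe^{-c_1x}\big),
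\]
where $s>1/2$ is defined by $s(1-s)=\lambda_0(\chi)$. In the main term the factor $1+O(1/x)$ is real, and $\lambda_0\le1-s\le\lambda_0+4\lambda_0^2$.
\end{lemma}

\begin{proof}
We first show that $\lambda_1(\chi)\ge c_1$. Let $u_0,u_1$ be orthonormal eigenfunctions for $\lambda_0(\chi),\lambda_1(\chi)$, and put $\epsilon^2=\lambda_1(\chi)/\lambda_1(X)$. For a unit vector $u$ in their span, the Poincar\'e inequality for $|u|$ gives $\||u|-V^{-1/2}\|_{L^2}\le\sqrt2\epsilon$. Hence $\||u|^2-V^{-1}\|_{L^1}\le2\sqrt2\epsilon$, and by polarization $\int|u_0u_1|\le6\epsilon$. On the other hand,
\[
\int|u_0u_1|=1-\tfrac12\big\||u_0|-|u_1|\big\|_{L^2}^2\ge1-4\epsilon^2 .
\]
So $\epsilon\ge1/7$, which proves the claim.

Let $\theta=e^{-x/6}$. Take a smooth function $0\le\varphi\le1$ that equals $1$ on $[x/2,x]$, is supported in $[x/2-1,x+\theta]$, and satisfies $\int|\varphi^{(j)}|\le C\theta^{1-j}$ for $j=1,2,3$. Put $f(\ell)=2\sinh(\ell/2)\varphi(|\ell|)/\ell$ and $\lambda_j(\chi)=\frac14+\xi_j^2$. The Selberg trace formula \cite{He} reads
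\[
\sum_\gamma\chi(\gamma)\frac{\ell^\#(\gamma)}{\ell(\gamma)}\varphi(\ell(\gamma))=\sum_j\widehat f(\xi_j)-\frac V{4\pi}\int_\R\widehat f(\xi)\,\xi\tanh(\pi\xi)\,d\xi,
\]
where $\gamma$ runs over all oriented closed geodesics and $\ell^\#$ is the primitive length.

For real $\xi$ we have $|\widehat f(\xi)|\le Ce^{x/2}\theta^{-2}(1+|\xi|)^{-3}$. By the heat kernel bound in Section \ref{sec2}, at most $C_rV(1+R^2)$ eigenvalues are below $R^2$. So the real $\xi_j$ and the integral contribute $O_r(ge^{5x/6})$. An eigenvalue $s_j(1-s_j)<1/4$ with $s_j>1/2$ contributes $\int\varphi(\ell)e^{s_j\ell}\,d\ell/\ell+O(e^{x/2})$. This is $O(e^{(1-c_1)x})$ if the eigenvalue is at least $c_1$.

On the left side, the iterates and the geodesics shorter than $x/2$ account for $O_r(gxe^{x/2})$ \cite[Lemma 6.6.4]{Bu}. The same computation, with $\chi=1$ and a bump function supported in $[x-\theta,x+2\theta]$, shows that $O_r(ge^{(1-c_1)x})$ geodesics have length in $[x,x+\theta]$. Therefore
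\[
N_\chi(x)=\mathbf 1_{\{\lambda_0(\chi)<c_1\}}\int_{x/2}^xe^{s\ell}\,\frac{d\ell}\ell+O_r\big(ge^{(1-c_1)x}\big).
\]
The integral equals $e^{sx}(1+O(1/x))/(sx)$. Dividing by the same formula for $\chi=1$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{spectral}}

By Theorem \ref{bottom}, $\Sigma(t)$ is at least the sum \eqref{poisson} with $\tau=t/t_q$, up to an error that tends to zero in probability. So $\Sigma(t)\to\infty$ if $t\le t_q$. The last assertion of the theorem is Theorem \ref{dilute}.

Now let $0<\varepsilon<1$ and $t\ge(1+\varepsilon)t_q$. By Theorem \ref{dilute} we only have to consider $\lambda_0(\chi)>c_\varepsilon q^{-4}$. These characters contribute at most $q^{2g}e^{-tgc_\varepsilon q^{-4}}$, which tends to zero if $t$ is large in terms of $q$. So $\Sigma(t)$ is bounded in probability for some finite $t$. We define
\[
T_q=\max\Big(\frac{2\log q}{c_1},\ \inf\{t:\Sigma(t)\text{ is bounded in probability}\}\Big).
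\]
It remains to show that $T_q\le(1+\varepsilon)t_q$ when $q$ is large.

Take $t=(1+\varepsilon)t_q$. The characters with $\lambda_0\ge1/3$ contribute at most $q^{2g}e^{-tg/3}\to0$. For an integer $E$ with $c_\varepsilon q^{-4}V\le E\le V/2$, apply Theorem \ref{dense} with $\eta=\varepsilon/2$; its hypothesis holds for large $g$. Since $g\lambda_0\ge V\lambda_0/4\pi$ and $t_q\ge q^2$, the characters with $E-1<V\lambda_0\le E$ contribute at most
\[
e^t\,\Theta_X(1)\exp\Big(-E\Big[\frac{\varepsilon q^2}{8\pi}-C_\varepsilon\log\frac{q^4}{c_\varepsilon}\Big]\Big).
\]
For $q\ge q_0(\varepsilon)$ the bracket is at least $1$. Since $\Theta_X(1)=e^{o(g)}$, the sum over $E$ tends to zero.\qed

\subsection{Proof of Theorems \ref{main} and \ref{tv}}

Let $x=tg$. By Fourier inversion,
\[
D_t=\sum_{\chi\in\widehat H_q}\frac{N_\chi(x)}{N(x)}\,\overline\chi,\qquad D_t^L=\sum_ke^{-t\mathrm w(k)}\,\overline{\chi_k}.
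\]
Let $D_t'$ be the part of the first sum with $\chi\in\mathcal X_L$. It is the average of $D_t$ over the fibres of the map $\beta\mapsto(\langle\gamma,\beta\rangle)_{\gamma\in\mathcal S_L}$. With high probability this map is onto $(\Z/q)^{\mathcal S_L}$, by (T3). By Lemma \ref{pgt}, Theorem \ref{bottom} and (T2), for any fixed $t>0$ and $L$,
\begin{equation}\label{marginal}
\max|D'_t-D_t^L|\to0\quad\text{in probability}.
\end{equation}

Put $a_\gamma=e^{-t\ell(\gamma)/t_q}$. The function $P=P_{\ell(\gamma)}$ in \eqref{product} is positive and has mean one. It satisfies $P(0)\ge1+a_\gamma$ and $|P-1|\le qa_\gamma$. The mean of $\cos(2\pi n/q)$ under $P/q$ is $a_\gamma$. So the average of $P$ with the probability weights $(1-\cos(2\pi n/q))/q$ is $1-a_\gamma$, and hence $\min P\le1-a_\gamma$.

\smallskip
\emph{Below the thresholds.} By \eqref{marginal},
\[
\max D_t\ge\prod_{\gamma\in\mathcal S_L}(1+a_\gamma)-o(1),\qquad\min D_t\le\prod_{\gamma\in\mathcal S_L}(1-a_\gamma)+o(1).
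\]
If $t\le t_q$, we let $L\to\infty$ and use \eqref{poisson}. This proves Theorem \ref{main}(i).

Next consider the statistic $\sum_\gamma a_\gamma\cos(2\pi\langle\gamma,\beta\rangle/q)$, and let $b=\sum_\gamma a_\gamma^2$. Its mean is $0$ under the uniform measure and $b$ under the density $D_t^L$. In both cases its terms are independent, so its variance is at most $b$. By Chebyshev's inequality and \eqref{marginal}, $d_t\ge1-8/b-o(1)$. If $t\le t_q/2$, we let $L\to\infty$ and use \eqref{poisson} again. This proves the first part of Theorem \ref{tv}.

\smallskip
\emph{Above the thresholds.} Let $T_q<t'<t$. By Lemma \ref{pgt} and Theorem \ref{bottom}, with high probability
\[
\max|D_t-D_t'|\le2\sum_{\chi\notin\mathcal X_L}e^{-tg\lambda_0(\chi)}+O_r\big(q^{2g}gxe^{-c_1x}\big)\le2e^{-(t-t')L/(2t_q)}\,\Sigma(t')+o(1).
\]
Together with \eqref{marginal} and Theorem \ref{spectral}, this proves the approximation in Theorem \ref{main}(ii). Since $t>t_q$, the bound $|P-1|\le qa_\gamma$ and \eqref{poisson} control the factors of $D_t^L$ with $\ell(\gamma)$ large. The remaining factors are positive and are controlled by (T2). So $\max D^L_t$ and $1/\min D_t^L$ are bounded in probability, with bounds independent of $L$. The same then holds for $D_t$.

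If $t=t(g)\to\infty$, fix $t'>T_q$. The same estimate gives
\[
\max|D_t-1|\le2\,\Sigma(t')\exp\Big(-(t-t')\min_{\chi\ne1}g\lambda_0(\chi)\Big)+o(1).
\]
By Theorem \ref{bottom}, the minimum is bounded below on $\mathcal A_g(r)$ with high probability. This proves (iii).

Finally, let $T_q<t'<2t$. By Parseval's identity, the mean square of $D_t-D_t'$ is at most $8e^{-(2t-t')L/(2t_q)}\Sigma(t')+o(1)$, and that of $D_t$ is at most $8\Sigma(2t)+o(1)$. The first bound and \eqref{marginal} give the approximation in Theorem \ref{tv}. For the remaining assertion, let $\operatorname{av}$ denote the average over $H_q$. Then $1-d_t=\operatorname{av}\min(D_t,1)$, and the Cauchy--Schwarz inequality gives
\[
1=(\operatorname{av}D_t)^2\le(1-d_t)\operatorname{av}(D_t^2+D_t).
\]
So $1/(1-d_t)$ is bounded in probability.\qed

\subsection{Proof of Corollary \ref{integer}}

Let $q$ be the largest integer with $T_q<t$. Since $T_q/q^2\to1$, we have $t\le(1+\varepsilon/2)q^2$ when $t$ is large. Reducing modulo $q$, we get $N(tg;\beta)/N(tg)\le q^{-2g}\max D_t$ for every integral class $\beta$. The upper bound now follows from Theorem \ref{main}(ii).

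For the lower bound, we use $N(x;0)=\int_JN_\chi(x)\,d\chi$ and the positivity of the main term in Lemma \ref{pgt}. Let $R^2=(g-1)/(\pi t)$. By \eqref{trivial}, the forms with $\|\omega\|\le R$ give characters with $\lambda_0\le1/t$. For these characters $(1-s)x\le g(1+4/t)$. The ball of radius $R$ has volume
\[
(\pi R^2)^g/g!=(e/t)^ge^{o(g)}.
\]
By \eqref{ball} and Theorem \ref{theta}, its projection to $J$ is at most $e^{4\pi R^2}\Theta_X(1)\le e^{4g/t+o(g)}$ to one. Hence
\[
\frac{N(tg;0)}{N(tg)}\ge t^{-g}e^{-8g/t-o(g)}-O_r\big(tg^2e^{-c_1tg}\big).
\]
For large $t$ this is at least $((1-\varepsilon)/t)^g$.\qed

\end{document}
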